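# Zeros and homoclinic cycles of closed 1-forms: an unconditional Lusternik–Schnirelman inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber's 1998 inequality $\operatorname{cat}(Z)\ge \operatorname{cl}(\xi)-1$ for the zero set $Z$ of a closed 1-form is false as stated, and the known replacements need dynamical hypotheses. We prove an inequality valid for every closed 1-form and every gradient-like field. It counts the homoclinic cycles together with the zeros, and its right side is at least $\operatorname{cl}(\xi)-1$ for integral classes. It gives the original bound in full when there are no homoclinic cycles, and it bounds the dimension of the union of these cycles when zeros are few. We also construct manifolds on which the new bound is arbitrarily large while Farber's invariant $\operatorname{cat}(M,\xi)$ is at most 2.

## 1. Introduction

Throughout, $M$ is a closed connected smooth manifold, and $\omega$ is a smooth closed 1-form with zero set $Z$ and class $\xi\neq0$.

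We write $\operatorname{cat}(Z)$ for the least number of closed sets, each null-homotopic in $Z$, that cover $Z$. We write $\operatorname{cat}_M(A)$ for the least number of open sets, each null-homotopic in $M$, that cover $A$. Dimension means covering dimension.

### 1.1 Known results

For integral $\xi$ and $a\in\mathbb C^*$, let $\mathcal E_a$ be the flat line bundle with monodromy $a^{\langle\xi,\gamma\rangle}$. Farber [F1] defined $\operatorname{cl}(\xi)$ as the greatest length of a nonzero product of classes $u_i\in H^{>0}(M;\mathcal E_{a_i})$ in which at least two of the $a_i$ are not Dirichlet units (units of the ring of algebraic integers).

The definition extends to rank one classes by scaling. In higher rank, $\operatorname{cl}(\xi)$ is the largest $k$ such that $\xi$ is a limit of rank one classes that vanish on $\ker\xi$ and have $\operatorname{cl}\ge k$. The main theorem of [F1] asserts that
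$$\operatorname{cat}(Z)\ge \operatorname{cl}(\xi)-1.\tag{1}$$

As Farber pointed out in [F2], this is incorrect. Every nonzero class contains a form with at most one zero [F2, FS1], whereas $T^n\#(S^1\times S^{n-1})$ has a class with $\operatorname{cl}(\xi)=n$. There are two lines of corrected results, surveyed in [FS4].

**(I) No homoclinic cycles.** Call $F\subset M$ *$N$-movable for $\omega$* if its inclusion admits a homotopy all of whose tracks satisfy $\int\omega\le -N$. Let $\operatorname{cat}(M,\xi)$ be the least $k$ such that, for every $N$, $M$ is covered by one $N$-movable open set and $k$ null-homotopic open sets.

If some gradient-like field has no homoclinic cycle, then $\omega$ has at least $\operatorname{cat}(M,\xi)$ zeros [F2, Theorem 4.1]. Latschev [L] extended this to flows with Lyapunov 1-forms and non-discrete invariant sets. Schütz [S] studied the least number of zeros possible without homoclinic cycles.

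The main cohomological estimate is due to Farber and Schütz [FS2]. It gives $\operatorname{cat}(M,\xi)\ge k+1$ if $u_0u_1\cdots u_k\ne0$, where $u_1,\dots,u_k$ are untwisted of positive degree and $u_0$ has coefficients in a *transcendental* line bundle. This means that the monodromy embeds $\mathbb Z[H_1(M)/\ker\xi]$ in $\mathbb C$. The estimate is void when the Novikov Betti numbers vanish.

**(II) Zeros isolated in the chain recurrent set.** Under this stronger hypothesis, Farber [F3] recovered the bound on the number of zeros for products with two non-unit factors and all other factors untwisted. See [FK, FS3] for refinements.

Neither line gives (1) from the absence of homoclinic cycles alone. When there are too few zeros, (I) yields just one homoclinic cycle.

### 1.2 New results

Call a smooth vector field $v$ *gradient-like* if $\omega(v)>0$ outside $Z$ and $Z$ is invariant under its flow. Let $\varphi_t$ be the flow of $-v$. The *energy* of the orbit of $x$ is
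$$E(x)=\int_{-\infty}^{\infty}\omega(v)(\varphi_tx)\,dt\in[0,\infty].$$

Fix any partition $Z=Z_1\sqcup\dots\sqcup Z_m$ into nonempty compact sets. In the corollaries and examples, the $Z_a$ are the connected components. A *connection* from $Z_a$ to $Z_b$ is an orbit in $M\setminus Z$ with backward limit set in $Z_a$ and forward limit set in $Z_b$. A *homoclinic cycle* is a nonempty closed chain of connections.

Call $Z_a$ and $Z_b$ equivalent if they are equal or lie on a common homoclinic cycle. A *block* is the union of the sets in one equivalence class and all connections between them. The blocks $R_1,\dots,R_s$ are disjoint, and their union consists of $Z$ and all homoclinic cycles. We number them so that connections go from $R_i$ to $R_j$ only if $i\ge j$. Put
$$R_j(N)=\{x\in R_j:E(x)\le N\},\qquad \nu(R_j)=\min\{1+\dim R_j,\ \operatorname{cat}_M(\overline{R_j})\}.$$

Let $K$ be any field with a non-archimedean absolute value. A local system $L$ of finite-dimensional $K$-vector spaces has *weight* $\lambda\in\mathbb R$ if, in some basis of a fibre, the entries of the monodromy along every loop $\gamma$ have absolute value at most $Ce^{-\lambda\langle\xi,\gamma\rangle}$, with $C$ independent of $\gamma$. Weights add under tensor products.

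**Definition.** Let $\ell(\xi)$ be the greatest length $k$ of a nonzero product of classes $u_i\in H^{>0}(M;L_i)$, over any such $K$, where the $L_i$ have weights $\lambda_i$ with $\lambda_1+\dots+\lambda_k\neq0$. Put $\ell(\xi)=0$ if there is no such product.

Finally, define $\operatorname{cat}^\pm(M,\xi)$ like $\operatorname{cat}(M,\xi)$, but require the movable set to be $N$-movable for both $\omega$ and $-\omega$ (compare [F3, S]). Clearly $\operatorname{cat}^\pm(M,\xi)\ge\operatorname{cat}(M,\pm\xi)$. Put
$$\beta(\xi)=\max\{\ell(\xi),\ \operatorname{cat}^\pm(M,\xi)\}.$$

**Theorem A.** *For every closed 1-form $\omega$ in the class $\xi$ and every gradient-like field,*
$$\sum_{j=1}^s\nu(R_j)\ge\beta(\xi).\tag{2}$$
*Moreover, there is a number $N$, depending only on $\omega$, such that*
$$\sum_{j=1}^s\bigl(1+\dim R_j(N)\bigr)\ge\beta(\xi).\tag{3}$$
*If $\xi$ is integral, then $\beta(\xi)\ge\ell(\xi)\ge\operatorname{cl}(\xi)-1$.*

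**Corollary 1.** *Let $\xi$ have any rank. Suppose that $Z$ has finitely many components (otherwise $\operatorname{cat}Z=\infty$), and that some gradient-like field has no homoclinic cycle. Then*
$$\operatorname{cat}(Z)\ge\max\{\beta(\xi),\ \operatorname{cl}(\xi)-1\}.$$
*Equality $\operatorname{cat}(Z)=\operatorname{cl}(\xi)-1$ occurs for every positive value of $\operatorname{cl}(\xi)-1$.*

**Corollary 2.** *Suppose that $\omega$ has $m<\beta=\beta(\xi)$ zeros. Then $m\geq1$, and every gradient-like field has the following properties.*

1. *Some block has dimension at least $\beta/m-1$. If $m=1$, the zero and its homoclinic orbits of energy at most $N$ form a compact set of dimension at least $\beta-1$.*
2. *There are uncountably many homoclinic cycles, or at least $\beta-m$ pairwise disjoint ones. If $\beta>2m$, there are uncountably many.*

For example, in the counterexample to (1) on $T^n\#(S^1\times S^{n-1})$, $n\ge3$, the single zero and its homoclinic orbits always fill a set of dimension at least $n-2$.

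The cohomological part of Theorem A follows from a finer statement, which also detects degrees.

**Theorem B.** *Let $u_j\in H^{d_j}(M;L_j)$ for $0\le j\le s$, where $L_j$ has weight $\lambda_j$. Suppose that $u_0u_1\cdots u_s\ne0$ and that all partial sums $\lambda_0+\dots+\lambda_j$ are positive.*

1. *For some $j\ge1$, we have $\dim R_j\ge d_j$ and $u_j$ is nonzero on every neighbourhood of $\overline{R_j}$.*
2. *There is $N$, depending only on $\omega$ and the classes $u_0,\dots,u_s$, such that $\dim R_j(N)\ge d_j$ for some $j\ge1$.*

The improvement over (I) is unbounded, and no better estimate of $\operatorname{cat}(M,\xi)$ could achieve it.

**Theorem C.** *For every $r\ge2$ there is a closed $(6r+1)$-manifold $M$ with an integral class $\xi\ne0$ such that all Novikov Betti numbers vanish and*
$$\operatorname{cat}(M,\pm\xi)\le\operatorname{cat}^\pm(M,\xi)\le2,\qquad \ell(\xi)\ge r,\qquad\operatorname{cl}(\xi)\ge r.$$

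On these manifolds, for forms without homoclinic cycles, (I) guarantees at most two zeros, while Corollary 1 guarantees at least $r$.

The proof of Theorem B transports each factor of the product along the flow for a different time. The resulting cocycle is uniformly small in a non-archimedean norm, and this forces its class to vanish. Section 2 uses the standard breaking of orbits, as in [F2], and Conley's idea of a Morse decomposition [C]. Section 6 uses Schwarz's fibrewise join [Sw].

## 2. A covering lemma for the flow

For $t\ge0$ put
$$D_t(x)=\int_0^t\omega(v)(\varphi_\tau x)\,d\tau,\qquad D(x)=\sup_tD_t(x).$$
The function $D_t(x)$ is continuous, and nondecreasing in $t$. Hence $D$ and $E$ are lower semicontinuous.

If the forward energy $D(x)$ is finite, then $D_1$ vanishes on the forward limit set of $x$. That set therefore lies in $Z$. Being connected, it lies in a single $Z_a$. Write $a^+(x)=a$, and let $\kappa^+(x)$ be the number of the block containing $Z_a$. Define $a^-(x)$ and $\kappa^-(x)$ similarly when the backward energy is finite.

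If $E(x)<\infty$, then $\kappa^-(x)\ge\kappa^+(x)$. Also
$$R_j(N)=\{x:E(x)\le N,\ \kappa^-(x)=\kappa^+(x)=j\}.$$

**Lemma 1.** *Suppose that $x_n\to x$, $t_n\to\infty$, $\varphi_{t_n}x_n\to y$ and $D_{t_n}(x_n)\le N$. Then the forward energy of $x$ and the backward energy of $y$ are at most $N$, and $\kappa^+(x)\ge\kappa^-(y)$.*

*Proof.* The energy bounds follow by passing to the limit on bounded time intervals.

Choose disjoint compact neighbourhoods $U_a$ of the $Z_a$. Their boundaries miss $Z$, so $D_1\ge\delta$ on all of them for some $\delta>0$. We prove the last assertion for $N<k\delta$ by induction on $k$. The case $k=0$ is vacuous.

Let $a=a^+(x)$ and $b=a^-(y)$. We may assume $a\ne b$. Choose $T\ge1$ such that $\varphi_tx\in\operatorname{int}U_a$ for all $t\ge T$, and $\varphi_{-T}y\in\operatorname{int}U_b$. For large $n$ there is a first time $s_n\in(T,t_n-T)$ at which $z_n=\varphi_{s_n}x_n$ lies in $\partial U_a$. Continuity of the flow gives $s_n\to\infty$.

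Pass to a subsequence with $z_n\to z$. The backward orbit of $z$ stays in $U_a$ and has finite energy, so $a^-(z)=a$. If $t_n-s_n$ had a bounded subsequence, then $y$ would lie on the orbit of $z$, giving $b=a$. Hence $t_n-s_n\to\infty$.

The segment from $\varphi_1z_n$ to $\varphi_{t_n}x_n$ has energy at most $N-\delta$. By induction, $\kappa^+(z)\ge\kappa^-(y)$. Therefore
$$\kappa^+(x)=\kappa^-(z)\ge\kappa^+(z)\ge\kappa^-(y).\qquad\square$$

**Lemma 2.** *Let $N>0$. The sets $R_j(N)$ are compact. For any open sets $B_j\supset R_j(N)$ there are times $t_0\ge t_1\ge\dots\ge t_s\ge0$ such that*
$$M=\{D_{t_0}>N\}\ \cup\ \bigcup_{j=1}^s\varphi_{t_j}^{-1}(B_j).\tag{4}$$

*Proof.* The set $Q=\{D\le N\}$ is compact and forward invariant. We first show that
$$x_n\in Q,\quad x_n\to x,\quad\kappa^+(x_n)=j\quad\Longrightarrow\quad\kappa^+(x)\ge j.\tag{5}$$
Pass to a subsequence on which $a^+(x_n)=a$ is constant. Choose $\tau_n\ge n$ with $\operatorname{dist}(\varphi_{\tau_n}x_n,Z_a)\to0$. A subsequence of these points converges to some $y\in Z_a$, and Lemma 1 gives (5).

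Now let $x_n\in R_j(N)$ converge to $x$. Then $E(x)\le N$. By (5) and its time reversal,
$$j\le\kappa^+(x)\le\kappa^-(x)\le j.$$
Hence $R_j(N)$ is compact.

We choose $t_s,t_{s-1},\dots,t_1$ in this order, with the convention $t_{s+1}=0$. The inductive hypothesis is that $\kappa^+\le j$ on the compact set
$$Q_j=Q\setminus\bigcup_{i>j}\varphi_{t_i}^{-1}(B_i).$$
This holds for $j=s$. By (5), the set $P=\{x\in Q_j:\kappa^+(x)=j\}$ is compact.

We claim that $\varphi_t(P)\subset B_j$ for all large $t$. Otherwise there are $x_n\to x$ in $P$ and $\tau_n\to\infty$ with $y_n=\varphi_{\tau_n}x_n\to y\notin B_j$. Since $D(x_n)\le N$, we have $E(y)\le N$. Lemma 1 gives $\kappa^-(y)\le j$, and (5) applied to the $y_n$ gives $\kappa^+(y)\ge j$. Thus $y\in R_j(N)\subset B_j$, a contradiction.

Choose $t_j\ge t_{j+1}$ with $\varphi_{t_j}(P)\subset B_j$. Then $\kappa^+\le j-1$ on $Q_{j-1}$, which completes the inductive step.

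At the end $Q_0$ is empty. So the compact complement of $\bigcup_j\varphi_{t_j}^{-1}(B_j)$ is covered by the increasing open sets $\{D_t>N\}$. Any sufficiently large $t_0$ gives (4). $\square$

## 3. Norms of cocycles

Fix a Riemannian metric, a base point, and a shortest geodesic from the base point to each $x\in M$. Let $L$ have weight $\lambda$. Transport the chosen basis along these geodesics, and give each fibre $L_x$ the maximum norm in the resulting basis. On tensor products we use product bases, so $|e\otimes e'|=|e||e'|$.

Closing up a path $\gamma$ with two of the geodesics changes $\int_\gamma\omega$ by a bounded amount. Hence parallel transport along any path satisfies
$$\|P_\gamma\|\le C_L\exp\Bigl(-\lambda\int_\gamma\omega\Bigr),\tag{6}$$
where $C_L$ does not depend on $\gamma$. In particular, flat sections have locally bounded norm.

We use Čech cochains on finite open covers. A $d$-cochain $c$ assigns a flat section $c_I$ over $U_I=U_{i_0}\cap\dots\cap U_{i_d}$ to each tuple $I=(i_0,\dots,i_d)$. Put
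$$|c|(x)=\max\{|c_I(x)|:x\in U_I\}.$$
Passing to a refinement does not increase $|c|$ at any point. On a common refinement, $|c\cup c'|\le|c|\,|c'|$. Alternating cochains, which by definition vanish on tuples with a repeated index, compute the same cohomology.

**Lemma 3.** *Let $u\in H^d(M;L)$, and let $A\subset M$ be compact.*

(a) *The class $u$ has a bounded alternating representative.*

(b) *If $u$ vanishes on a neighbourhood of $A$, it has a bounded representative $c$ with $|c|=0$ near $A$.*

(c) *If $\dim A<d$, every alternating representative $c$ has a refinement $c'$ with $|c'|=0$ near $A$.*

(d) *If $c$ represents $u$ and $t\ge0$, then $u$ has a representative $c^t$ with*
$$|c^t|(x)\le C_L\,e^{-\lambda D_t(x)}\,|c|(\varphi_tx).$$

(e) *If $u\ne0$, there is $\varepsilon>0$ such that $\sup|c|\ge\varepsilon$ for every representative $c$ on every cover.*

*Proof.* (a) Take any alternating representative. Shrink the cover so that the closure of each new set lies in the corresponding old set. Local boundedness then gives boundedness.

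(b) The class vanishes on a closed neighbourhood $A'$ of $A$. It therefore comes from the cohomology of the subsheaf of $L$ that is zero on $A'$ and equals $L$ elsewhere. Take a cocycle with values in this subsheaf, and shrink the cover as in (a).

(c) Since $\dim A\le d-1$, there is a finite family of open subsets of $M$ that covers $A$, refines the given cover $\{U_i\}$, and has at most $d$ members through any point. Choose an open $B\supset A$ whose closure lies in the union of this family. Add the sets $U_i\setminus\overline B$ to obtain a cover of $M$.

Every $(d+1)$-tuple of these sets with a common point in $B$ has a repeated index. So the refined cocycle vanishes on $B$.

(d) Transport backwards along the orbit segments from $\varphi_tx$ to $x$ defines an isomorphism $\varphi_t^*L\to L$. Let $c^t$ be the image of $\varphi_t^*c$. It represents $u$ by homotopy invariance. The integral of $\omega$ along the reversed segment is $D_t(x)$, so (6) gives the estimate.

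(e) Fix a triangulation. Since $K$ is a field, there is a simplicial cycle $z=\sum_\sigma z_\sigma\sigma$ with $\langle u,z\rangle\ne0$, where $z_\sigma$ is a flat section of $L^*$ over $\sigma$. Applying (6) to paths inside simplices, we find $C$ such that $|z_\sigma(e)|\le C|e|$ for all $\sigma$, all $x\in\sigma$ and all $e\in L_x$.

Given $c$, subdivide until the cover by open stars of vertices refines the cover of $c$. On the star cover, $c$ becomes a simplicial cocycle representing $u$. Evaluate it on the subdivided cycle. This writes $\langle u,z\rangle$ as a sum of terms $\pm z_\sigma(c_I(x))$, where $x$ is the barycentre of a small simplex.

By the ultrametric inequality, $|\langle u,z\rangle|\le C\sup|c|$, however many terms there are. $\square$

The non-archimedean hypothesis is essential. The mapping torus of a hyperbolic automorphism of $T^2$ carries a closed form without zeros. Yet $H^*(M;\mathcal E_a)\ne0$ for some $a$ whose usual modulus is not 1.

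## 4. Proofs of Theorems A and B

### Proof of Theorem B

Suppose that assertion 1 fails. Then each $j\ge1$ satisfies one of the following:

- (i) $\dim R_j<d_j$;
- (ii) $u_j$ vanishes near $\overline{R_j}$.

Choose bounded representatives $c_0,\dots,c_s$, using Lemma 3(a) for $j=0$ and in case (i), and Lemma 3(b) otherwise. Put
$$C=\prod_{j=0}^s C_{L_j}\sup|c_j|,\qquad\Lambda_j=\lambda_0+\dots+\lambda_j,\qquad\mu=\min_j\Lambda_j>0.$$
Let $\varepsilon$ be given by Lemma 3(e) for the class $u_0\cdots u_s$. Choose $N>0$ with $Ce^{-\mu N}<\varepsilon$.

In case (i), refine $c_j$ by Lemma 3(c), with $A=R_j(N)$. This does not increase its norm. Now, for every $j\ge1$, we have $|c_j|=0$ on some open set $B_j\supset R_j(N)$. Take the times $t_j$ from Lemma 2, and form the cocycle
$$c=c_0^{t_0}\cup c_1^{t_1}\cup\dots\cup c_s^{t_s}.$$
It represents $u_0\cdots u_s$.

By Lemma 3(d), $|c|=0$ on each set $\varphi_{t_j}^{-1}(B_j)$, and everywhere
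$$|c|(x)\le C\exp\Bigl(-\sum_{j=0}^s\lambda_jD_{t_j}(x)\Bigr).$$
Put $t_{s+1}=0$. The times are nonincreasing, so summation by parts gives
$$\sum_{j=0}^s\lambda_jD_{t_j}=\sum_{j=0}^s\Lambda_j\,(D_{t_j}-D_{t_{j+1}})\ge\mu D_{t_0}.$$
By (4), $\sup|c|\le Ce^{-\mu N}<\varepsilon$. This contradiction proves assertion 1.

For assertion 2, choose all the $c_j$ by Lemma 3(a). Then $C$, $\mu$ and $\varepsilon$, and hence $N$, depend only on $\omega$ and the classes. If $\dim R_j(N)<d_j$ for all $j\ge1$, the same argument gives the same contradiction. $\square$

### Proof of Theorem A

**The bound $\ell(\xi)$.** We may assume $k=\ell(\xi)\ge1$. Fix a nonzero product of length $k$ as in the definition.

Replacing $(\omega,v)$ by $(-\omega,-v)$ changes the signs of all weights. It preserves the energies and, up to numbering, the blocks. So we may assume that the total weight is positive.

Order the factors by nonincreasing weight. The product stays nonzero by graded commutativity. Every initial segment has average weight at least the overall average, so its total weight is positive.

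Put $n_j=\nu(R_j)\geq1$, and suppose that $\sum n_j<k$. Let $u_0$ be the first factor, $u_1$ the product of the next $n_1$ factors, and so on up to $u_s$. These classes satisfy the hypotheses of Theorem B.

If $n_j=1+\dim R_j$, then $\deg u_j>\dim R_j$. Otherwise $\overline{R_j}$ is covered by $n_j$ null-homotopic open sets. Each factor of $u_j$ vanishes on each of these sets, so $u_j$ vanishes on their union by the usual relative cup product argument. This contradicts Theorem B(1). Hence $\sum\nu(R_j)\ge k$.

There are only finitely many ways to group an initial segment of the fixed product in this manner. Choose $N$ so large that Theorem B(2) applies to all of them. The same argument with $n_j=1+\dim R_j(N)$ gives $\sum n_j\ge k$.

**The bound $\operatorname{cat}^\pm$.** Choose $N_0>0$ such that every cover in the definition of $\operatorname{cat}^\pm$, with parameter $N_0$, uses at least $\operatorname{cat}^\pm(M,\xi)$ null-homotopic sets. This number depends only on $\omega$. Let $N\ge2N_0+2$ and $n_j=\operatorname{cat}_M(R_j(N))$.

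A compact set of dimension $d$ is covered by $d+1$ finite families of pairwise disjoint small open sets. Since $M$ is connected, the union of each family is null-homotopic. Hence $n_j\le1+\dim R_j(N)$, and also $n_j\le\nu(R_j)$.

Apply Lemma 2 with $B_j$ a union of $n_j$ null-homotopic open sets. Then $M$ is covered by $F=\{D_T>N\}$, where $T=t_0$, and by $\sum n_j$ null-homotopic open sets.

Choose $\eta>0$ with $\eta T\le1$. Let $\psi$ be the time-$(N_0+1)$ map of the field $-v/(\omega(v)+\eta)$. Then $\psi(x)=\varphi_\tau x$, where
$$D_\tau(x)+\eta\tau=N_0+1.$$
For $x\in F$ this gives $\tau<T$ and $N_0\le D_\tau(x)\le N_0+1$. So the orbit of $\psi(x)$ has energy at least $N_0$ on each of the intervals $[-T,0]$ and $[0,T]$.

Thus $\psi(F)$ is $N_0$-movable for both $\omega$ and $-\omega$. Applying the diffeomorphism $\psi$ to the whole cover gives $\sum n_j\ge\operatorname{cat}^\pm(M,\xi)$. This completes the proof of (2) and (3).

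**Comparison with $\operatorname{cl}(\xi)$.** Let $\xi$ be integral. Take a nonzero product of $k=\operatorname{cl}(\xi)\ge2$ classes with coefficients $\mathcal E_{a_1},\dots,\mathcal E_{a_k}$, where $a_1$ is not a Dirichlet unit. If there is no such product, there is nothing to prove.

The field $\mathbb Q(a_1)$ has a non-archimedean absolute value with $|a_1|\ne1$. For algebraic $a_1$, use a prime in the factorisation of its fractional ideal. For transcendental $a_1$, use the degree of rational functions.

A non-archimedean absolute value extends to any field extension, and so to $\mathbb C$. Then $\mathcal E_{a_i}$ has weight $-\log|a_i|$. If the total weight is nonzero, then $\ell(\xi)\ge k$. Otherwise delete the first factor. The remaining product is nonzero and has total weight $\log|a_1|\ne0$, so $\ell(\xi)\ge k-1$. $\square$

Only one non-unit was needed in this argument.

## 5. Proofs of the corollaries

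### Proof of Corollary 1

We may assume $\operatorname{cat}Z<\infty$. Without homoclinic cycles, the blocks are the components $Z_a$. A closed null-homotopic subset of $M$ has a null-homotopic open neighbourhood. Hence
$$\operatorname{cat}Z=\sum_a\operatorname{cat}Z_a\ge\sum_a\operatorname{cat}_M(Z_a)\ge\beta(\xi).$$
For rank one classes, this gives (1) after scaling.

For higher rank we use the approximation argument of [F1, §3.2]. We first check that $\omega$ is exact near $Z$.

Let $f$ be a primitive of $\omega$ on the universal cover. By Sard's theorem, $f$ is constant on each path component of its critical set. A closed set that is null-homotopic in $Z$ lifts continuously into one such component. So local primitives of $\omega$ are locally constant on that set. Finitely many such closed sets cover $Z$, so local primitives are locally constant on $Z$. Normalised to vanish on $Z$, they glue to a primitive on a neighbourhood $U$ of $Z$.

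It follows that every class vanishing on $\ker\xi$ is exact on $U$. Represent a basis of the space of these classes by closed forms vanishing near $Z$. Add a small linear combination of these forms to $\omega$. By compactness, the new form is still positive on $v$ outside $Z$. So it has the same zero set and the same gradient-like field.

By the definition of $\operatorname{cl}$, we can arrange that the new class $\xi'$ has rank one and $\operatorname{cl}(\xi')\ge\operatorname{cl}(\xi)$. The rank one case now gives (1).

*Sharpness.* Let $\Sigma$ be the genus two translation surface glued from three unit squares in an L shape. Its holomorphic form $\alpha$ has a single zero $p$ and periods in $\mathbb Z[i]$. Choose a direction $\theta$ of irrational slope with $\cos\theta>0$. There are no saddle connections in this direction.

Rescale the unit vector field in direction $\theta$ to a smooth field $v_0$ vanishing only at $p$. Where $\alpha=w^2dw$, one can take $v_0=e^{i\theta}\overline w^{\,2}$.

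For $k\geq0$, let $h$ be a Morse function on $\mathbb{CP}^k$ with $k+1$ critical points. On $\Sigma\times\mathbb{CP}^k$, the form $\operatorname{Re}\alpha+dh$ has $k+1$ zeros and the gradient-like field $v_0+\nabla h$. All connections lie in $\{p\}\times\mathbb{CP}^k$, and $h$ is strictly monotone along them. So there are no homoclinic cycles.

The Euler characteristic shows that $H^1(\Sigma;\mathcal E_2)\ne0$, and this space pairs perfectly with $H^1(\Sigma;\mathcal E_{1/2})$. Multiplying by $k$ hyperplane classes gives $\operatorname{cl}(\xi)\ge k+2$. Hence equality holds in (1). $\square$

### Proof of Corollary 2

By (2), $1\le s\le m$. Assertion 1 follows from (3) and Lemma 2.

Suppose that there are only countably many homoclinic cycles. Each block is then a countable union of points and compact arcs. By the countable sum theorem, it has dimension at most 1. A block containing no cycle is a point.

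If $q$ blocks contain a cycle, then (2) gives $\beta\le s+q\le m+q\le2m$. Cycles in different blocks are disjoint, so assertion 2 follows. $\square$

## 6. Proof of Theorem C

### The manifold

Put $n=6r+1$, $Y=(S^3)^r$ and $W=Y\times D^{3r+1}$. Let $g:Y\to Y$ be a product of degree 2 maps of $S^3$.

By Whitney's theorem, the map $y\mapsto(g(y),0)$ is homotopic to an embedding in $\operatorname{int}W$. Its normal bundle is stably trivial, because $Y$ and $W$ are parallelizable. The rank of this bundle exceeds $\dim Y$, so it is trivial.

A tubular neighbourhood therefore gives an embedding $G:W\to\operatorname{int}W$ that acts on $H^{3i}(W)$ as multiplication by $2^i$. Thus $G$ is a $\mathbb Z[\frac12]$-homology equivalence, and it induces zero on reduced homology and cohomology mod 2.

Put $V=\partial W$ and $X=W\setminus\operatorname{int}G(W)$. Obtain $M$ from $X$ by identifying each $x\in V$ with $G(x)$. Let $\xi$ be the class dual to $V$.

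The corresponding infinite cyclic cover $\widetilde M$ is a chain of copies $X_i$ of $X$, with deck transformation $\tau$. Choose a smooth $f:\widetilde M\to\mathbb R$ with $f\circ\tau=f+1$ and $X_i=f^{-1}[i,i+1]$, so that $V_i=f^{-1}(i)$ are the copies of $V$. Then $df$ descends to a form $\omega$ representing $\xi$. Any $k$ consecutive copies of $X$ form a copy of $W\setminus\operatorname{int}G^k(W)$.

The manifold $V=Y\times S^{3r}$ is 2-connected, and so is $X$ by general position. By the van Kampen and Mayer–Vietoris theorems, $\widetilde M$ and the half-spaces $\{f\le i\}$ and $\{f\ge i\}$, for $i\in\mathbb Z$, are 2-connected.

### The cup-length

Let $x_1,\dots,x_r$ be the standard generators of $H^3(W;\mathbb C)$. Let $\iota_0,\iota_1:V\to X$ be the inclusion and $G|_V$. Then $\iota_1^*x_i=2\iota_0^*x_i$.

For $a=2$ or $a=\frac12$, according to the sign convention for $\xi$, the Mayer–Vietoris sequence reads
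$$H^3(M;\mathcal E_a)\longrightarrow H^3(X;\mathbb C)\xrightarrow{\ \iota_1^*-2\iota_0^*\ }H^3(V;\mathbb C).$$
So $x_i|_X$ lifts to a class $u_i\in H^3(M;\mathcal E_a)$. The product $u_1\cdots u_r$ restricts to $x_1\cdots x_r\ne0$ on $V$. Hence $\operatorname{cl}(\xi)\ge r$. Extending the 2-adic absolute value to $\mathbb C$, we also get $\ell(\xi)\ge r$.

### The homology of the cover

By excision,
$$H_*(X,G(V);\mathbb Z[\tfrac12])=H_*(W,G(W);\mathbb Z[\tfrac12])=0.$$
Lefschetz duality gives $H_*(X,V;\mathbb Z[\frac12])=0$ as well. Hence:

**(H1)** *The inclusions of $V_i$, $\{f\le i\}$ and $\{f\ge i\}$ in $\widetilde M$ are $\mathbb Z[\frac12]$-homology equivalences.*

In particular $H_*(\widetilde M;\mathbb Q)$ is finite-dimensional, so all Novikov Betti numbers vanish.

**(H2)** *$H_q(\widetilde M;\mathbb F_2)=0$ for $0<q\le n-2$.*

To prove (H2), use coefficients in $\mathbb F_2$ and let $z$ be a $q$-cycle. For some $k$, we may identify consecutive copies of $X$ with $W\setminus\operatorname{int}G^{k+1}(W)$ in such a way that $z$ lies in $G(W)\setminus\operatorname{int}G^k(W)$.

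Since $z$ lies in $G(W)$, it bounds in $W$. So its class in $W\setminus\operatorname{int}G^k(W)$ is the boundary of an element of
$$H_{q+1}\bigl(W,\,W\setminus\operatorname{int}G^k(W)\bigr)\cong H^{n-q-1}(G^k(W)).$$
Under this duality, passing from $k$ to $k+1$ is restriction to $G^{k+1}(W)$. That map is zero because $n-q-1>0$. Hence $z$ bounds in $W\setminus\operatorname{int}G^{k+1}(W)\subset\widetilde M$, which proves (H2).

### The category

Choose an embedded circle $S\subset M$ crossing $V$ once. Its preimage $\widetilde S\subset\widetilde M$ is a $\tau$-invariant line.

For $B\subset\widetilde M$, let $P(B)\to\widetilde M$ be the fibration whose fibre over $x$ consists of the paths from $x$ to $B$. Since $\widetilde M$ is simply connected, the relative Serre spectral sequence gives the following for every field $\Bbbk$: if $H_i(\widetilde M,B;\Bbbk)=0$ for $i\le q+1$, then the reduced $\Bbbk$-homology of the fibre vanishes in degrees at most $q$.

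For integers $b<b'$, put
$$P(b,b')=P(\{f\le b\})\times_{\widetilde M}P(\{f\ge b'\}).$$
Its fibre $\Phi$ is simply connected. By (H1), $\Phi$ is acyclic over $\mathbb Q$ and over $\mathbb F_p$ for odd $p$. By (H2), the fibre $\Omega$ of $P(\widetilde S)$ has no reduced mod 2 homology in degrees at most $n-3$.

The homology of the join is
$$\widetilde H_q(\Phi*\Omega;\Bbbk)=\bigoplus_{i+j=q-1}\widetilde H_i(\Phi;\Bbbk)\otimes\widetilde H_j(\Omega;\Bbbk).$$
For a prime field $\Bbbk$, a nonzero summand requires $\Bbbk=\mathbb F_2$, $i\ge2$ and $j\ge n-2$. So these groups vanish for $q\le n$.

By the universal coefficient theorem, the reduced integral homology of the join in degrees at most $n-1$ is both torsion and torsion-free, and hence zero. The join is simply connected, so it is $(n-1)$-connected.

Let $J(b,b')\to\widetilde M$ be the fibrewise join of $P(b,b')$ and $P(\widetilde S)$ [Sw]. It is a fibration with fibre $\Phi*\Omega$. A section consists of a continuous function $\vartheta$ with values in $[0,1]$, a section of $P(b,b')$ over $\{\vartheta<1\}$, and a section of $P(\widetilde S)$ over $\{\vartheta>0\}$.

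Fix an integer $k\ge2$. By obstruction theory, $J(-k,k)$ has a section over $V_0$. Its translate by $\tau$ is a section of $J(1-k,k+1)$ over $V_1$. Both are also sections of the larger fibration $J(1-k,k)$. They extend to a section of that fibration over $X_0$, because $\dim X_0=n$ and the fibre is $(n-1)$-connected.

The translates of this section agree on the $V_i$. Hence the function $\vartheta$ and the families of paths descend to $M$.

- On the open set $\{\vartheta<1\}\subset M$ we have two continuous families of paths, with $\int\omega\le-(k-1)$ and $\int\omega\ge k-1$ respectively. This set is $(k-1)$-movable for both $\omega$ and $-\omega$.
- The inclusion of the open set $\{\vartheta>0\}$ is homotopic to a map into $S$. The preimages of two open arcs covering $S$ are null-homotopic open sets that cover it.

Since $k$ is arbitrary, $\operatorname{cat}^\pm(M,\xi)\le2$. $\square$
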